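\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sub-lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ho}[1]{\mathrm{Ho}(#1\textrm{-dg-alg})}
\newcommand{\Hosp}[1]{\mathrm{Ho}(#1\textrm{-dg-alg}^{\mathrm{sp}})}

\begin{document}

\title{\textbf{A direct descent of smooth and proper dg-algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\def\abstractname{R\'esum\'e}

\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de To\"en sur les anneaux de
d\'efinition des dg-alg\`ebres propres et lisses. Une telle dg-alg\`ebre est le
t\'elescope d'un endomorphisme d'une dg-alg\`ebre cellulaire finie. Il suffit de
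descendre cet endomorphisme, avec une homotopie qui le factorise par un complexe
parfait. Aucun idempotent de dg-alg\`ebres n'a besoin d'\^etre scind\'e.
\end{abstract}

\def\abstractname{Abstract}

\begin{abstract}
We give a short proof of To\"en's theorem on rings of definition of smooth and
proper dg-algebras. Such a dg-algebra is the telescope of an endomorphism of a
finite cell dg-algebra. It suffices to descend this endomorphism, together with
a homotopy that factors it through a perfect complex. No idempotent of
dg-algebras has to be split.
\end{abstract}

\bigskip

\textbf{MSC classification:} 16E45

\bigskip

To\"en proved in \cite{to} that smooth and proper dg-algebras over a filtered
colimit of commutative rings, and the morphisms between them, come from a finite
stage. This is the result that allows reduction modulo $p$ in Kaledin's
degeneration theorem. Its proof uses the theory of homotopically finitely
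presented dg-algebras of \cite{tova}. Smooth and proper algebras belong to that
class, by the homotopy theory of dg-categories. The class itself descends,
because idempotents split in the homotopy category of dg-algebras. Its members
are smooth, and their properness is recovered by descending pseudo-perfect
modules and showing that these are perfect. The later account by Kaledin,
Konovalov and Magidson \cite[\S 3]{kkm}, written for ring spectra, has the same
steps.

The proof below assumes none of these results. We write the algebra as the
colimit of a sequence $B\to B\to\cdots$, in which $B$ has finitely many cells
and all the arrows equal one morphism $e$. The pair $(B,e)$ descends because it
involves finitely many coefficients, and we never ask that the descended $e$ be
idempotent. Properness of the descended colimit is read off from one more
morphism out of $B$, and smoothness follows from properness in a few lines. All
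the homotopies we need come from one algebra of triangular matrices. \\

\textbf{Credits:} Lemma \ref{ldom} is a strict form of \cite[Cor.~2.13]{tova},
and the idea of proving it by descending the diagonal bimodule comes from there
(see also \cite[Lem.~3.5]{kkm}). Telescopes are familiar from finitely dominated
spaces, and are used in \cite{to} to split idempotents. The descent of an action
on a perfect complex is also in \cite{to}; here we descend an intertwining
homotopy along with it. Lemma \ref{lsm}, for which we claim no novelty, is the
last step of \cite{to} with the roles of smoothness and properness exchanged.
The triangular algebra is standard (compare \cite[\S 2.9]{dr} and
\cite[\S 5]{ch}). \\

\bigskip

Our dg-algebras are associative, unital and unbounded, with differential of
degree $1$. We write $H$ for total cohomology. A dg-module over $R$ is
\emph{perfect} if it lies in the thick subcategory of $D(R)$ generated by $R$. A
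$k$-dg-algebra $A$ is \emph{proper} if it is perfect over $k$, and \emph{smooth}
if it is perfect over $A\otimes^{\mathbb{L}}_{k}A^{\op}$. Both properties are
stable under derived base change. They define a full subcategory $\Hosp{k}$ of
the homotopy category $\Ho{k}$.

\begin{thm}[To\"en]\label{t1}
Let $k=\colim_{i\in I}k_{i}$ be a filtered colimit of commutative rings. Derived
base change induces an equivalence of categories
$$\colim_{i\in I}\Hosp{k_{i}} \longrightarrow \Hosp{k}.$$
\end{thm}

The colimit $k=\colim k_{i}$ is fixed from now on. To \emph{increase $i$} is to
choose an arrow $i\to j$, extend all the data to $k_{j}$, and rename $j$ as $i$.
We use the following general facts, none of which concerns smooth or proper
algebras.

\begin{enumerate}

\item[F1] Over any commutative ring, dg-algebras form a model category whose
equivalences are the quasi-isomorphisms and whose fibrations are the surjections
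\cite[Thm.~4.1]{ss}. A \emph{cell algebra} is a dg-algebra which is free as a
graded algebra on a well-ordered set of generators, the differential of each
generator involving only earlier ones. Every dg-algebra is quasi-isomorphic to a
cell algebra. Cell algebras are cofibrant, both as algebras and as complexes, so
they are K-flat. On K-flat algebras, derived base change is ordinary base change.

\item[F2] A cell algebra is \emph{finite} if it has finitely many generators.
Each differential involves finitely many generators, so by induction a cell
algebra is the filtered union of finite cell subalgebras. A finite cell algebra
$B$, or a morphism out of it, is given by finitely many elements subject to
finitely many equations. Hence $\Hom(B,-)$ commutes with filtered colimits of
dg-algebras, and a finite cell algebra over $k$ is the base change of one over
some $k_{i}$.

\item[F3] A perfect complex over a commutative ring is quasi-isomorphic to a
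bounded complex of finitely generated projective modules.

\item[F4] Let $R=\colim R_{\alpha}$ be a filtered colimit of dg-rings. For
$M\in D(R_{\alpha})$, denote by $M_{\beta}$ and $M_{\infty}$ its derived
extensions to $R_{\beta}$ and $R$.
\begin{enumerate}
\item[(a)] If $M$ is perfect and $N\in D(R_{\alpha})$ is arbitrary, then
$$\colim_{\beta}\Hom_{D(R_{\beta})}(M_{\beta},N_{\beta})\simeq
\Hom_{D(R)}(M_{\infty},N_{\infty}).$$
\item[(b)] If $M$ is perfect and $M_{\infty}\simeq 0$, then $M_{\beta}\simeq 0$
for some $\beta$.
\item[(c)] Every perfect $R$-module is isomorphic to $M_{\infty}$ for a perfect
module $M$ over some $R_{\alpha}$.
\end{enumerate}
We recall the proof. Assertion (a) holds for the shifts of $R_{\alpha}$ because
cohomology commutes with filtered colimits, and it passes to cones and summands.
Applied to $\id_{M}$ it gives (b). By (a), morphisms and idempotents between the
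modules in (c) descend, and idempotents split in the derived category of a
dg-ring \cite[Prop.~3.2]{bn}. These modules therefore form a thick subcategory
containing $R$.

\end{enumerate}

We also need one construction. Let $R$ and $S$ be dg-algebras, $P$ an
$R$-$S$-bimodule, and $x\in P$ a cocycle of degree $0$. Define a dg-algebra
$T(P,x)$ by $T(P,x)^{n}=R^{n}\oplus P^{n-1}\oplus S^{n}$ and
\begin{align*}
(r,m,u)(r',m',u')&=(rr',\; mu'+(-1)^{n}rm',\; uu'),\\
d(r,m,u)&=(dr,\; rx-xu-dm,\; du),
\end{align*}
for $(r,m,u)$ of degree $n$. If $(f,\delta,g):C\to T(P,x)$ is a morphism of
dg-algebras, then so are $f$ and $g$, and
\begin{equation}\label{e1}
f(c)\,x-x\,g(c)=d(\delta(c)) \qquad \textrm{for every cocycle } c\in C.
\end{equation}
The projection $T(P,x)\to R$ is surjective, and its kernel is a shifted cone of
the map $S\to P$, $u\mapsto xu$. If this map is a quasi-isomorphism, the
projection is a trivial fibration. This has two consequences. First, $T(R,1)$ is
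a path object for $R$, through $r\mapsto (r,0,r)$. Second, by F1:
\begin{quote}
$(\ast)$ \ If $R$ is a cell algebra and $u\mapsto xu$ is a quasi-isomorphism,
there is a morphism of dg-algebras $(\id,\delta,g):R\to T(P,x)$.
\end{quote}

The proof of the theorem begins with a statement over a single, arbitrary ring.

\begin{lem}\label{ldom}
Let $A$ be a smooth and proper cell algebra. There are a finite cell subalgebra
$\iota:B\hookrightarrow A$ and a morphism of dg-algebras $s:A\to B$ with
$H(\iota s)=\id$.
\end{lem}

\textit{Proof:} By F2 we have $A\otimes A^{\op}=\colim_{B}A\otimes B^{\op}$,
where $B$ runs over the finite cell subalgebras. Since $A$ is smooth, F4(c)
provides such a $B$, a perfect and cofibrant $A$-$B$-bimodule $P$, and a
quasi-isomorphism of $A$-bimodules
$$q:P\otimes_{B}A\longrightarrow A.$$
We may enlarge $B$ to any $B'$, replacing $P$ by $P\otimes_{B}B'$. Cohomology
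commutes with filtered colimits, so we can arrange that $[q(x\otimes 1)]=1$ for
some cocycle $x\in P^{0}$.

As a right $B$-module, $A\otimes B$ is cofibrant, and it is perfect because $A$
is proper. The same is then true of $P$. Hence the map $B\to P$, $b\mapsto xb$,
has a perfect cone. The extension of this map to $A$ is a quasi-isomorphism,
since its composite with $q$ is the identity on $H(A)$. By F4(b), after
enlarging $B$ again, $B\to P$ is a quasi-isomorphism.

Now $(\ast)$ gives a morphism $(\id,\delta,s):A\to T(P,x)$. For a cocycle
$a\in A$, the element $ax-xs(a)$ is a coboundary by (\ref{e1}). Applying
$q(-\otimes 1)$ we get $[a]=[\iota s(a)]$. \hfill $\Box$

\begin{cor}\label{cff}
The functor of Theorem \ref{t1} is fully faithful.
\end{cor}

\textit{Proof:} Let $A_{i}$ and $C_{i}$ be smooth and proper cell algebras over
$k_{i}$, and write $[-,-]$ for morphisms in $\Ho{k_{i}}$. By adjunction, we must
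show that
$$\colim_{j\in i/I}\,[A_{i},C_{i}\otimes_{k_{i}}k_{j}]\longrightarrow
[A_{i},C_{i}\otimes_{k_{i}}k]$$
is bijective. By Lemma \ref{ldom}, $A_{i}$ is a retract in $\Ho{k_{i}}$ of a
finite cell algebra $B$, so we may replace $A_{i}$ by $B$. For any $R$, the set
$[B,R]$ is the coequalizer of $\Hom(B,T(R,1))\rightrightarrows \Hom(B,R)$. By
F2, both terms commute with filtered colimits in $R$. \hfill $\Box$

\begin{lem}\label{lpr}
Let $A$ be a smooth and proper $k$-dg-algebra. There are $i\in I$ and a proper
$k_{i}$-dg-algebra $A_{i}$ with $A_{i}\otimes^{\mathbb{L}}_{k_{i}}k\simeq A$.
\end{lem}

\textit{Proof:} We may assume that $A$ is a cell algebra. Take $B$, $\iota$ and
$s$ as in Lemma \ref{ldom}, and put $e=s\iota:B\to B$. By F2, the pair $(B,e)$
is the base change of a finite cell algebra $B_{i}$ over some $k_{i}$, with an
endomorphism $e_{i}$. Define
$$A_{i}=\colim\big(B_{i}\xrightarrow{e_{i}}B_{i}\xrightarrow{e_{i}}\cdots\big).$$
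This algebra is K-flat, being a filtered colimit of K-flat complexes, and
$$A_{i}\otimes_{k_{i}}k
=\colim\big(B\xrightarrow{\iota}A\xrightarrow{s}B\xrightarrow{\iota}\cdots\big)
=\colim\big(A\xrightarrow{\iota s}A\xrightarrow{\iota s}\cdots\big).$$
The last algebra is quasi-isomorphic to $A$, because $H(\iota s)=\id$.
Properness will come from the next statement.

\begin{sublem}\label{sl}
After increasing $i$, there are a perfect complex $V_{i}$ over $k_{i}$ and chain
maps $y_{i}:V_{i}\to B_{i}$ and $p_{i}:B_{i}\to V_{i}$ such that
$H(y_{i}p_{i})=H(e_{i})$ and $p_{i}y_{i}$ is a quasi-isomorphism.
\end{sublem}

Granting it, consider the sequence
$$H(V_{i})\xrightarrow{y_{i}}H(B_{i})\xrightarrow{p_{i}}H(V_{i})
\xrightarrow{y_{i}}H(B_{i})\xrightarrow{p_{i}}\cdots.$$
Its colimit, computed on the terms $H(B_{i})$, is $H(A_{i})$. The terms
$H(V_{i})$ are linked by bijections. So the chain map $V_{i}\to B_{i}\to A_{i}$
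is a quasi-isomorphism, and $A_{i}$ is proper. \\

\textit{Proof of Sub-lemma \ref{sl}:} Since $A$ is proper, F4(c) and F3 give,
after increasing $i$, a bounded complex $V_{i}$ of finitely generated projective
$k_{i}$-modules and a quasi-isomorphism
$$x:V=V_{i}\otimes_{k_{i}}k\longrightarrow A.$$
Choose a cocycle $v\in V^{0}$ with $[x(v)]=1$.

For a dg-algebra $R$ and a chain map $z:V\to R$, put $T(z)=T(\Hom_{k}(V,R),z)$,
where $R$ acts on the left and $\End_{k}(V)$ on the right. Suppose that
$[z(v)]=1$, and let $(f,\delta,\rho):C\to T(z)$ be a morphism of dg-algebras.
Evaluating (\ref{e1}) at $v$, we find
\begin{equation}\label{e2}
[f(c)]=[z(\rho(c)v)] \qquad \textrm{for every cocycle } c\in C.
\end{equation}
This remark is valid over any base ring.

Composition with $x$ is a quasi-isomorphism $\End_{k}(V)\to\Hom_{k}(V,A)$, so
$(\ast)$ gives a morphism $(\id,\delta,\rho):A\to T(x)$. By (\ref{e2}), the
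chain map $\pi:A\to V$, $a\mapsto\rho(a)v$, is inverse to $x$ on cohomology. Put
$y=sx$ and $p=\pi\iota$. Then $[y(v)]=1$, and $py=\pi(\iota s)x$ is a
quasi-isomorphism. Applying $s$ to the first two components gives a morphism
$T(x)\to T(y)$, and we form the composite
$$\Phi=(e,\,s\delta\iota,\,\rho\iota):\ B\longrightarrow A\longrightarrow
T(x)\longrightarrow T(y).$$

All of this descends. Indeed, as $V_{i}$ is finitely generated and projective,
$\Hom_{k}(V,B)$ and $\End_{k}(V)$ are the colimits of the corresponding
complexes over the $k_{j}$. After increasing $i$, the map $y$ and the cocycle
$v$ thus come from a chain map $y_{i}$ and a cocycle $v_{i}$ with
$[y_{i}(v_{i})]=1$, and $T(y)=\colim_{j}T(y_{j})$. By F2, increasing $i$ again,
$\Phi$ comes from a morphism of dg-algebras
$$(e_{i},\delta_{i},\rho_{i}):B_{i}\longrightarrow T(y_{i}).$$
Put $p_{i}(b)=\rho_{i}(b)v_{i}$. The cone of $p_{i}y_{i}:V_{i}\to V_{i}$ is
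perfect and becomes acyclic over $k$. By F4(b), a last increase of $i$ makes it
acyclic. For this final $i$, formula (\ref{e2}) reads $H(e_{i})=H(y_{i}p_{i})$.
\hfill $\Box$ \\

Lemma \ref{lpr} is now proved. \hfill $\Box$

\begin{lem}\label{lsm}
Let $A_{i}$ be a proper $k_{i}$-dg-algebra such that
$A_{i}\otimes^{\mathbb{L}}_{k_{i}}k$ is smooth. Then
$A_{j}=A_{i}\otimes^{\mathbb{L}}_{k_{i}}k_{j}$ is smooth for some $j\in i/I$.
\end{lem}

\textit{Proof:} Take for $A_{i}$ a cell algebra, and put
$R_{j}=A_{j}\otimes_{k_{j}}A_{j}^{\op}$. Derived extension from $R_{i}$ to
$R_{j}$ is $-\otimes^{\mathbb{L}}_{k_{i}}k_{j}$ on underlying complexes, and
sends the diagonal bimodule to the diagonal bimodule. The same holds over $k$.
By F4(c) and F4(a), after increasing $i$ there are a perfect $R_{i}$-module $M$
and a morphism $M\to A_{i}$ in $D(R_{i})$ which becomes invertible over $k$.
Since $A_{i}$ is perfect over $k_{i}$, so are $R_{i}$, $M$ and the cone of this
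morphism. By F4(b) for the rings $k_{j}$, the cone vanishes over some $k_{j}$.
Then $A_{j}\simeq M\otimes^{\mathbb{L}}_{k_{i}}k_{j}$ is perfect over $R_{j}$.
\hfill $\Box$ \\

We can now conclude. The functor of Theorem \ref{t1} is fully faithful by
Corollary \ref{cff}. A smooth and proper $k$-dg-algebra has a proper model over
some $k_{i}$ by Lemma \ref{lpr}, and this model is also smooth after increasing
$i$, by Lemma \ref{lsm}. The functor is therefore essentially surjective, and
Theorem \ref{t1} follows. \hfill $\Box$ \\

As in \cite{to}, one obtains the form of the theorem used for reduction to
positive characteristic.

\begin{cor}\label{cft}
Every smooth and proper dg-algebra over a commutative ring $k$ is
quasi-isomorphic to $A_{0}\otimes^{\mathbb{L}}_{k_{0}}k$, for a finitely
generated subring $k_{0}\subset k$ and a smooth and proper $k_{0}$-dg-algebra
$A_{0}$.
\end{cor}

\textit{Proof:} Apply Theorem \ref{t1} to the system of all finitely generated
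subrings of $k$. \hfill $\Box$

\end{document}
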